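\documentclass[a4paper,abstracton]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{clm}{Claim}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{On the advice needed to colour graphs locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex of a graph is given a short label, its advice, and must then choose a colour by inspecting a ball of constant radius. The radius may depend arbitrarily on the maximum degree.

We show that one-bit advice for $3$-colouring cannot be made arbitrarily sparse, even on graphs of maximum degree $4$. We also show that $k$-colouring graphs of maximum degree at most $2k\log k$ requires $\Omega(\log k)$ bits of advice per vertex, however large the constant radius is. This proves two conjectures of Balliu, Brandt, Kuhn, Nowicki, Olivetti, Rotenberg and Suomela, and answers their request for an unconditional lower bound.

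Both results follow from an entropy bound for advice on random regular graphs.
\end{abstract}

\section{Introduction}

A proper colouring of a graph can be checked locally, but in general it cannot be found locally. One way to measure this gap is to let an oracle, who knows the whole graph, write a few bits of \emph{advice} on every vertex. Each vertex then applies a fixed rule, the \emph{decoder}, to the ball of radius $T$ around it. The decoder sees the edges, the advice and the unique identifiers in this ball. The radius $T$ may depend on the maximum degree, but not on the order of the graph. For $k$-colouring, $\lceil\log_2k\rceil$ bits per vertex are clearly enough.

A systematic study of this model was begun by Balliu, Brandt, Kuhn, Nowicki, Olivetti, Rotenberg and Suomela~\cite{advice}. They found that one bit per vertex often suffices. Frequently this advice can even be made \emph{arbitrarily sparse}: for every $\varepsilon>0$ there is a radius at which only an $\varepsilon$-fraction of the vertices need to receive a $1$. Among their results are the following.

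\begin{thm}[\cite{advice}]
\label{thm:known}
One bit of advice per vertex suffices to $3$-colour the $3$-colourable graphs of any given maximum degree. Arbitrarily sparse advice suffices to $\Delta$-colour the $\Delta$-colourable graphs of maximum degree $\Delta$, and to solve any locally checkable labelling problem on graphs of subexponential growth.
\end{thm}

In the other direction, they showed that no fixed number of bits is enough for all locally checkable labelling problems, assuming the Exponential Time Hypothesis. The first three open problems in \cite[Section~1.9]{advice} concern lower bounds.
\begin{enumerate}[label=(Q\arabic*)]
\item \label{q:lcl} Can the hypothesis be removed, and is there a concrete problem which is unconditionally hard?
\item \label{q:sparse} Conjecture: the advice for $3$-colouring cannot be made arbitrarily sparse.
\item \label{q:onebit} Conjecture: for large $k$, one bit per vertex is not enough for $k$-colouring.
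\end{enumerate}

We settle all three. Below, the vertex set $[N]=\{1,\dots,N\}$ also serves as the set of identifiers, and the decoder may depend on $N$.

\begin{thm}
\label{thm:sparse}
There is an $\varepsilon>0$ such that for every $T$ the following holds for infinitely many $N$. For each decoder of radius $T$ there is a connected $3$-colourable graph on $[N]$ of maximum degree at most $4$ on which no one-bit advice with at most $\varepsilon N$ ones leads to a proper $3$-colouring.
\end{thm}

\begin{thm}
\label{thm:bits}
Let $k$ be sufficiently large. For every $T$ and all sufficiently large $N$, a decoder of radius $T$ needs at least $10^{-5}\log_2k$ bits of advice per vertex in order to properly $k$-colour all connected $k$-colourable graphs on $[N]$ of maximum degree at most $2k\log k$.
\end{thm}

Theorem~\ref{thm:sparse} proves \ref{q:sparse}, and by Theorem~\ref{thm:known} the degree $4$ cannot be lowered. Theorem~\ref{thm:bits} proves \ref{q:onebit} and is optimal up to the constant factor. Since $k$-colouring graphs of bounded degree is a locally checkable labelling problem, it also answers \ref{q:lcl}. In both theorems it is essential that neither the bound nor the degree depends on $T$. We have not tried to optimise any constants.

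The hard instances are built from random regular graphs. Call a decoder \emph{order-invariant} if it uses identifiers only to compare them, and write $H(a)$ for the entropy of the advice $a(v)$ at a uniformly random vertex $v$.

\begin{thm}
\label{thm:random}
Let $k$ be sufficiently large and let $d=\lceil 2k(\log k-1)\rceil$. Fix $T$ and a finite set $A$. Asymptotically almost surely, a random $d$-regular graph on $[n]$ is $k$-colourable and has the following property. If an order-invariant decoder of radius $T$ with advice $a\colon[n]\to A$ agrees with a proper $k$-colouring on all but at most $n/(1000k)$ vertices, then $H(a)>10^{-4}\log k$.
\end{thm}

Two lines of earlier work are close to these results. Lower bounds for locally \emph{certifying} $k$-colourability were obtained by Ard\'evol Mart\'inez et al.~\cite{ardevol} and by Bousquet, Feuilloley and Zeitoun~\cite{bfz}. The latter show that $\Omega(\log k)$ bits are needed at radius one, but their bounds deteriorate as the radius grows. For local algorithms \emph{without} advice, Gamarnik and Sudan~\cite{gs} and Rahman and Vir\'ag~\cite{rv} showed that nearly maximum independent sets of random regular graphs of large degree are out of reach. Their arguments restrict the possible overlaps of such sets, and Lemma~\ref{lem:barrier} below is a first moment estimate in the same spirit.

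Our main tool is the functional $F$ from which Bowen~\cite{bowen} defines the $f$-invariant. It does not increase when vertices read the labels of their neighbours. We run the decoder in small steps, and we reveal each colour class to all vertices as soon as it is almost determined. These revelations lower $F$ by $\Omega(\log k)$ in total, and on a random graph this is only possible if the advice has paid for it.

\section{Preliminaries}

\subsection{Decoders, entropy and random graphs}

All graphs are finite and simple, and $\log$ is the natural logarithm. The \emph{$T$-ball} of a vertex $v$ is the subgraph induced by the vertices at distance at most $T$ from $v$, rooted at $v$. A \emph{decoder} with finite alphabet $A$ is a function assigning a colour to each rooted graph whose vertices are positive integers and carry labels from $A$. Given a graph with advice $a\colon V\to A$, a decoder \emph{of radius $T$} colours each vertex by its value on the labelled $T$-ball. It is \emph{order-invariant} if its value is unchanged by order-preserving renamings of the vertices. A deterministic $T$-round algorithm in the LOCAL model, as used in \cite{advice}, gives a decoder of radius $T+1$ once the order and the degree bound of the graph are fixed.

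A \emph{labelling} is a function from $V$ to a finite set. We regard labellings as random variables by evaluating them at a uniformly random vertex; this defines $H(\xi)$ and $H(\xi\mid\xi')$. A labelling $\xi'$ \emph{refines} $\xi$ if $\xi(v)$ is a function of $\xi'(v)$. The binary entropy function is denoted by $h$. We repeatedly use the following form of Gibbs' inequality. If $P$ and $Q$ are distributions on a finite set and $\varphi\ge0$ is positive on the support of $P$, then their relative entropy satisfies
\begin{equation}
\label{eq:gibbs}
D(P\,\|\,Q)\ \ge\ \Ex_P\log\varphi-\log\Ex_Q\varphi\ \ge\ \Ex_P\log\varphi+1-\Ex_Q\varphi .
\end{equation}
When $Q$ is the product of the two marginals of $P$, this bounds a mutual information from below.

By a random $d$-regular graph we mean a uniformly chosen one on $V=[n]$, where $d\ge3$ is fixed and $n\to\infty$ through even values. We abbreviate asymptotically almost surely to a.a.s. At each vertex, number the edges by \emph{ports} $1,\dots,d$ uniformly at random. The graph is then described by a fixed-point-free involution $\theta$, called a \emph{pairing}, on the set $V\times[d]$ of \emph{darts}. We need the following facts; see \cite{wormald} for the first two and \cite{kpw} for the third.
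\begin{enumerate}[label=(R\arabic*)]
\item \label{r:pairing} A uniformly random pairing describes a simple graph with probability bounded away from $0$. Hence what holds a.a.s.\ for pairings holds a.a.s.\ for $d$-regular graphs.
\item \label{r:tree} A.a.s.\ the graph is connected and, for fixed $T$, all but $o(n)$ of its $T$-balls are trees.
\item \label{r:colour} If $d<2(k-1)\log(k-1)$, then a.a.s.\ the graph is $k$-colourable.
\end{enumerate}

\subsection{An entropy functional}

Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices with pairing $\theta$. For a labelling $\xi$ and a dart $e=(v,i)$ put $\hat\xi(e)=(\xi(v),i)$. For a uniformly random dart $e$, consider the pair $\Pi_\xi=(\hat\xi(e),\hat\xi(\theta e))$, and let $J(\xi)$ be the mutual information of its two entries. Define
\begin{equation}
\label{eq:F}
F(\xi)=H(\xi)-\frac d2J(\xi)=\frac d2H(\Pi_\xi)-(d-1)H(\xi)-d\log d .
\end{equation}
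The two expressions agree because $\hat\xi(e)$ has entropy $H(\xi)+\log d$. Note that $F(\xi)$ depends only on the partition of $V$ induced by $\xi$, and that refining $\xi$ cannot decrease $J(\xi)$.

The next two lemmas are versions of known results, which we prove in the form that we need. The first is the first moment computation behind \cite{bowen2} and the entropy inequalities of Backhausz and Szegedy~\cite{bs}. The second is the monotonicity under splittings from \cite{bowen}.

\begin{lem}
\label{lem:moment}
For every fixed finite set $B$, a random $d$-regular graph a.a.s.\ satisfies
\begin{equation}
\label{eq:moment}
\sum_{\xi\colon V\to B}e^{-nF(\xi)}\le e^{\sqrt n}.
\end{equation}
\end{lem}

\begin{proof}
By \ref{r:pairing} we may take $\theta$ to be a uniformly random pairing. For $x,y\in B\times[d]$, let $m_{xy}$ be the number of darts $e$ with $\hat\xi(e)=x$ and $\hat\xi(\theta e)=y$, and let $m_x=\sum_ym_{xy}$. There are $n^{O(1)}$ possible matrices $(m_{xy})$, and each determines the values $H=H(\xi)$ and $J=J(\xi)$.

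Fix such a matrix. At most $e^{nH}$ labellings have the right numbers $m_x$. For each of them, the number of pairings which produce the matrix is
\[
\frac{\prod_xm_x!}{\prod_{x<y}m_{xy}!\ \prod_x2^{m_{xx}/2}(m_{xx}/2)!},
\]
where $B\times[d]$ is ordered arbitrarily. By Stirling's formula, this is a fraction $\exp(-dnJ/2+O(\log n))$ of all $(dn-1)!!$ pairings. So each matrix contributes $n^{O(1)}$ to the expectation of the sum in \eqref{eq:moment}. Now apply Markov's inequality.
\end{proof}

Call a refinement $\xi'$ of $\xi$ a \emph{splitting} if there is a port $i$ such that $\xi'(v)$ is a function of $\xi(v)$ and $\hat\xi(\theta(v,i))$.

\begin{lem}
\label{lem:split}
If $\xi'$ is a splitting of $\xi$, then $F(\xi')\le F(\xi)$.
\end{lem}

\begin{proof}
Let $\delta=H(\xi')-H(\xi)=H(\xi'\mid\xi)$ and let $e=(v,j)$ be a uniformly random dart. Given $j=i$, the pair $\Pi_\xi$ determines $\xi'(v)$. Given any other value of $j$, the vertex $v$ is still uniform, so the conditional entropy of $\xi'(v)$ given $\Pi_\xi$ is at most $\delta$. Thus $H(\xi'(v)\mid\Pi_\xi)\le\delta(d-1)/d$. The same holds at the other end of $e$, whence
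\[
H(\Pi_{\xi'})-H(\Pi_\xi)\le2\delta(d-1)/d .
\]
The lemma follows from the second expression in \eqref{eq:F}.
\end{proof}

We will also refine labellings by \emph{revealing} a set $C\subseteq V$, that is, by passing from $\xi$ to $(\xi,\one_C)$. Let $p(v)$ be the proportion of elements of $C$ among the vertices with label $\xi(v)$. We call $p$ the \emph{estimate} of $C$ from $\xi$, and we call
\begin{equation}
\label{eq:error}
\mu=\frac1n\sum_{v\in V}\bigl(\one_C(v)-p(v)\bigr)^2=\frac1n\sum_{v\in C}\bigl(1-p(v)\bigr)=\frac1n\sum_{v\notin C}p(v)
\end{equation}
its \emph{error}. All three expressions equal the average of $p(1-p)$. Among all functions of $\xi$, the estimate is the best least squares approximation to $\one_C$. In particular, refining $\xi$ cannot increase the error.

\begin{lem}
\label{lem:reveal}
If $C$ is an independent set and $p$ is its estimate from $\xi$, then
\[
F(\xi,\one_C)-F(\xi)\le\frac1n\sum_{v\in V}h(p(v))-\frac1n\sum_{uv\in E}p(u)p(v).
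\]
\end{lem}

\begin{proof}
The first term on the right is $H(\one_C\mid\xi)$, which is the increase in $H$. Let $u$ and $v$ be the vertices of $e$ and $\theta e$ for a uniformly random dart $e$. The increase in $J$ is
\[
2H(\one_C\mid\xi)-H\bigl(\one_C(u),\one_C(v)\mid\Pi_\xi\bigr)=\Ex\,D(P\,\|\,Q),
\]
where $P$ is the conditional distribution of $(\one_C(u),\one_C(v))$ given $\Pi_\xi$, and $Q$ is the product of the Bernoulli distributions with means $p(u)$ and $p(v)$. As $C$ is independent, $P$ vanishes at $(1,1)$. Applying \eqref{eq:gibbs} to the indicator function of the other three points gives $D(P\,\|\,Q)\ge p(u)p(v)$. It remains to multiply by $d/2=|E|/n$.
\end{proof}

\section{Proof of the entropy bound}

This section is devoted to Theorem~\ref{thm:random}. Throughout we assume that $\log k\ge2\cdot10^5$, and we put
\[
K=\log k-1,\qquad d=\lceil2kK\rceil,\qquad\tau=1/200 .
\]
Since $2(k-1)\log(k-1)\ge2k\log k-2\log k-2>d$, the graph is a.a.s.\ $k$-colourable by \ref{r:colour}. It remains to bound $H(a)$.

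\subsection{An almost determined colour class}

The following lemma is the heart of the proof. Its point is the term $-K\mu/10$: for a large independent set which is already estimated well, the bound on the change in $F$ improves with the remaining error.

\begin{lem}
\label{lem:barrier}
Suppose that $n\ge k^2$ and that \eqref{eq:moment} holds for $|B|=4$. Let $C$ be an independent set of size $\alpha n$, where $\alpha\ge0.98/k$. If its estimate from $\xi$ has error $\mu\le\tau\alpha$, then
\[
F(\xi,\one_C)-F(\xi)\le K\Bigl(\alpha-k\alpha^2-\frac\mu{10}\Bigr)+4\alpha+\frac3k .
\]
\end{lem}

\begin{proof}
Let $p$ be the estimate, let $S=\{v\in C\mid p(v)\ge0.9\}$, and let $s=|S|/n$. By \eqref{eq:error} we have $s\ge\alpha-10\mu\ge0.95\alpha\ge0.931/k$. With $\gamma=1-e^{-0.9}>0.593$ it follows that
\begin{equation}
\label{eq:margin}
\gamma ds\ge1.1K .
\end{equation}

For $W\subseteq V\setminus C$, let $\ell_W$ be the labelling which records whether a vertex lies in $S$, in $C\setminus S$, in $W$, or in none of these. Write $w=|W|/n$, and let $e(S,W)$ be the number of edges between $S$ and $W$. Then $H(\ell_W)\le h(\alpha)+\alpha+h(w)$.

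To bound $J(\ell_W)$ from below, forget the ports and apply \eqref{eq:gibbs} to the labels at the two ends of a random dart. Take $\varphi=0$ if both labels indicate $C$, take $\varphi=e^{-0.9}$ if one indicates $S$ and the other $W$, and take $\varphi=1$ otherwise. This gives
\[
J(\ell_W)\ge-0.9\,\frac{2e(S,W)}{dn}+\alpha^2+2\gamma sw .
\]
Together with \eqref{eq:margin} we obtain
\begin{equation}
\label{eq:ellW}
F(\ell_W)\le h(\alpha)+\alpha+h(w)+\frac{0.9\,e(S,W)}n-kK\alpha^2-1.1Kw .
\end{equation}

Now choose $W$ at random, including each $v\notin C$ independently with probability $p(v)$. This random set has entropy $\sum_{v\notin C}h(p(v))$. Different sets give different labellings, so Gibbs' inequality and \eqref{eq:moment} yield
\[
\sum_{v\notin C}h(p(v))\le n\,\Ex F(\ell_W)+\log\sum_{W'\subseteq V\setminus C}e^{-nF(\ell_{W'})}\le n\,\Ex F(\ell_W)+\sqrt n .
\]
We have $\Ex w=\mu$ by \eqref{eq:error}, and hence $\Ex h(w)\le h(\mu)$. The definition of $S$ shows that $0.9\,\Ex e(S,W)\le\sum_{uv\in E}p(u)p(v)$. Finally, $\sum_{v\in C}h(p(v))\le\alpha n$. Substituting these bounds and \eqref{eq:ellW} into Lemma~\ref{lem:reveal}, the sums over edges cancel and we are left with
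\[
F(\xi,\one_C)-F(\xi)\le h(\alpha)+h(\mu)+2\alpha-kK\alpha^2-1.1K\mu+n^{-1/2}.
\]
For $0\le x\le 1$ we have $h(x)\le x\log(1/x)+x\le Kx+x+1/k$, because $x\log(1/(kx))\le1/k-x$. Apply this to $\alpha$ and $\mu$, and use $\mu\le\alpha$ and $n^{-1/2}\le1/k$.
\end{proof}

\subsection{Finitely many tags are enough}

Fix $T$ and $A$, and let $M=d^{T+1}$, which bounds the order of a $T$-ball. Let $Z=[4000kM^2]$. Independently of the random graph $G$, give each vertex $v$ an independent uniform \emph{tag} $z(v)\in Z$. Order the vertices by their tags, breaking ties uniformly at random. This order is uniformly random and independent of $G$, so renaming the vertices accordingly gives a random $d$-regular graph again. It is therefore enough to prove the theorem for decoders which use this order.

Call a vertex \emph{good} if its $T$-ball is a tree in which all tags are distinct. The procedure in the next subsection makes a bounded number of steps, so the labellings occurring in it take a bounded number of values. Let $b\ge k|A||Z|$ be such a bound, depending only on $k$, $T$ and $A$.

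\begin{ass}
\label{ass:typical}
We have $n\ge k^2$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item \label{a:moment} Inequality \eqref{eq:moment} is true for $|B|=4$ and for $|B|=k$.
\item \label{a:tags} Each tag is used at most $2n/|Z|$ times, and all but at most $n/(1000k)$ vertices are good.
\item \label{a:floor} Every refinement $\xi$ of $z$ with at most $b$ values satisfies $F(\xi)\ge\log|Z|-1$.
\end{enumerate}
\end{ass}

\begin{clm}
Assumption~\ref{ass:typical} holds a.a.s.
\end{clm}

\begin{proof}
Part \ref{a:moment} is Lemma~\ref{lem:moment}. A given ball contains a repeated tag with probability at most $M^2/|Z|=1/(4000k)$, and each ball meets a bounded number of others. So \ref{a:tags} follows from Chebyshev's inequality and \ref{r:tree}.

A labelling as in \ref{a:floor} induces the same partition as some map $V\to Z\times[b]$ whose first coordinate is $z$. By Lemma~\ref{lem:moment}, a.a.s.\ $G$ admits at most $e^{\sqrt n-n}|Z|^n$ maps $V\to Z\times[b]$ with $F<\log|Z|-1$. The probability that $z$ is the first coordinate of one of them is at most $e^{\sqrt n-n}$.
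\end{proof}

\subsection{Revealing the classes one at a time}

From now on we work under Assumption~\ref{ass:typical}. Suppose that an order-invariant decoder of radius $T$ with advice $a$ agrees with a proper colouring $\sigma\colon V\to[k]$ on all but at most $n/(1000k)$ vertices. Assume for a contradiction that $H(a)\le10^{-4}\log k$.

Let $C_c$ be the class of the colour $c$ and let $\alpha_c=|C_c|/n$. Call $c$ \emph{large} if $\alpha_c\ge0.98/k$. We write $\mu_c(\xi)$ for the error of the estimate of $C_c$ from $\xi$. Let $\xi_0=(z,a)$.

\begin{clm}
\label{clm:start}
We have $\sum_{c\text{ large}}\alpha_c\ge0.9$ and $\sum_{c\in[k]}\mu_c(\xi_0)\ge0.9$.
\end{clm}

\begin{proof}
Since $\sigma$ is proper, we may apply \eqref{eq:gibbs} to the indicator function of the pairs of distinct colours. This gives $J(\sigma)\ge\sum_c\alpha_c^2$. With $q=k\sum_c(\alpha_c-1/k)^2$ it follows that
\begin{equation}
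\label{eq:Jsigma}
\frac d2J(\sigma)\ge K(1+q).
\end{equation}
By \ref{a:moment} we have $-1\le F(\sigma)\le\log k-K(1+q)$, so $q\le2/K$. A colour which is not large contributes at least $1/(2500k)\ge\alpha_c/2500$ to $q$. These colours therefore cover at most a fraction $5000/K\le0.1$ of the vertices.

Next, \ref{a:floor} and \eqref{eq:Jsigma} give
\[
\log|Z|-1\le F(\xi_0,\sigma)\le\log|Z|+H(a)+H(\sigma\mid\xi_0)-K,
\]
so $H(\sigma\mid\xi_0)\ge\log k-2-H(a)$. If we guess the colour of a random vertex by sampling from its conditional distribution given $\xi_0$, we are wrong with probability $\sum_c\mu_c(\xi_0)$. By Fano's inequality this probability is at least $1-(H(a)+3)/\log k\ge0.9$.
\end{proof}

For a port $i$ and a tag $\zeta$, the \emph{reading step} $(i,\zeta)$ modifies a refinement $\xi$ of $z$ as follows. Every vertex $v$ with tag $\zeta$ appends $\hat\xi(\theta(v,i))$ to its label, and every other vertex appends a blank. This is a splitting. A \emph{round} consists of all $d|Z|$ reading steps in some fixed order, and the \emph{schedule} consists of $T$ rounds.

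Call a colour $c$ \emph{ripe} for the current labelling $\xi$ if it is large, its class has not yet been revealed, and $\mu_c(\xi)\le\tau\alpha_c$. Starting from $\xi_0$, repeat the following.
\begin{itemize}
\item If some colour is ripe, reveal the class of the least such colour.
\item Otherwise, carry out the next reading step of the schedule. If none is left, stop.
\end{itemize}
The procedure makes at most $Td|Z|+k$ steps. Let $\omega$ be the final labelling.

\begin{clm}
\label{clm:all}
The class of every large colour is revealed.
\end{clm}

\begin{proof}
By induction on $t$, after $t$ rounds the label of $v$ determines the tags, the advice and the arrival ports along the walk from $v$ given by any sequence of at most $t$ ports. So if two good vertices have the same label under $\omega$, then there is an isomorphism between their $T$-balls preserving the root, the tags and the advice. It preserves the order, because the tags in these balls are distinct. Hence the decoder gives the two vertices the same colour.

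By \ref{a:tags}, some function of $\omega$ thus agrees with $\sigma$ on all but at most $n/(500k)$ vertices. The least squares property gives $\mu_c(\omega)\le1/(500k)$ for every $c$, and for large $c$ this is less than $\tau\alpha_c$. Since no colour is ripe at the end, the claim follows.
\end{proof}

For a large colour $c$, let $m_c$ be the error of $C_c$ immediately before it is revealed. Then $m_c\le\tau\alpha_c$. Revealing one class may sharply reduce the errors of others, so an individual $m_c$ could be much smaller. The next claim shows that this cannot happen on average.

\begin{clm}
\label{clm:errors}
We have $\sum_{c\text{ large}}m_c\ge1/600$.
\end{clm}

\begin{proof}
Denote the sum by $m$. Define the \emph{overshoot} of a large colour $c$ as $\max\{0,\tau\alpha_c-\mu_c(\xi)\}$, and freeze it at the value $\tau\alpha_c-m_c$ just before $C_c$ is revealed. By Claims~\ref{clm:start} and~\ref{clm:all}, the total overshoot at the end is at least $0.9\tau-m$. We bound it from above by following the procedure. Recall that errors never increase.

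Initially, the overshoot of $c$ is at most $\tau(\alpha_c-\mu_c(\xi_0))$, and this expression is non-negative for every colour. By Claim~\ref{clm:start}, the total is at most $0.1\tau$.

A reading step changes the estimates only on the vertices with one particular tag. By the second expression in \eqref{eq:error} and by \ref{a:tags}, it reduces $\sum_c\mu_c$ by at most $2/|Z|$. If it increases the total overshoot, then it makes some colour ripe and is followed by a revelation. This happens at most $k$ times, so reading steps contribute at most $2k/|Z|\le0.1\tau$ altogether.

Finally, consider the step which reveals $C_c$, and let $p_1,\dots,p_k$ be the estimates of the classes just before it. At a vertex $v\in C_{c'}$ with $c'\ne c$, the estimate of $C_{c'}$ increases by
\[
\frac{p_{c'}(v)}{1-p_c(v)}-p_{c'}(v)=\frac{p_{c'}(v)}{1-p_c(v)}\,p_c(v)\le p_c(v).
\]
By \eqref{eq:error}, the errors of the colours other than $c$ therefore drop by at most $\frac1n\sum_{v\notin C_c}p_c(v)=m_c$ in total. So revelations contribute at most $m$.

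We conclude that $0.9\tau-m\le0.2\tau+m$, whence $m\ge0.35\tau\ge1/600$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Initially $F(\xi_0)\le H(\xi_0)\le\log|Z|+H(a)$. Reading steps do not increase $F$ by Lemma~\ref{lem:split}, and Lemma~\ref{lem:barrier} applies to every revelation. Using \ref{a:floor} we get
\[
\log|Z|-1\le F(\omega)\le\log|Z|+H(a)+K\sum_{c\text{ large}}\Bigl(\alpha_c-k\alpha_c^2-\frac{m_c}{10}\Bigr)+7 .
\]
The sum of $\alpha_c-k\alpha_c^2$ over all colours is at most $0$ by the Cauchy--Schwarz inequality. Its terms for the colours which are not large are non-negative, so the sum over large colours is also at most $0$. By Claim~\ref{clm:errors},
\[
H(a)\ge\frac K{6000}-8>10^{-4}\log k,
\]
where we used $\log k\ge2\cdot10^5$. This is the desired contradiction.
\end{proof}

\section{Colouring with advice}

We now deduce Theorems~\ref{thm:sparse} and~\ref{thm:bits}. To pass to arbitrary decoders we use the Ramsey argument of Naor and Stockmeyer~\cite{ns}, which was applied to advice in \cite{advice}. Since we are interested in the density of the advice, we need to cover almost all identifiers with hard instances.

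\begin{prp}
\label{prp:ids}
Let $k$ be sufficiently large, and fix $T$ and a finite set $A$. For all sufficiently large $N$ and every decoder of radius $T$ with alphabet $A$ and colours $[k]$, there is a connected $k$-colourable graph on $[N]$ of maximum degree at most $2k\log k$ on which every advice $a$ leading to a proper colouring satisfies $H(a)\ge10^{-5}\log k$.
\end{prp}

\begin{proof}
Let $d$ and $M=d^{T+1}$ be as before. By Theorem~\ref{thm:random} and \ref{r:tree}, we can fix a connected graph $G$ on $[n]$ with $n\ge2000kM$ which has the properties in that theorem.

Associate a table with each $M$-element set $X\subseteq[N]$. For every $j\le M$ and every rooted $A$-labelled graph on $[j]$, the table lists the value of the decoder after $1,\dots,j$ are renamed, in order, to the $j$ smallest elements of $X$. The number of possible tables depends neither on $N$ nor on the decoder. By Ramsey's theorem, the same is true of some number $R$ such that any $R$ identifiers include $n+M$ whose $M$-element subsets all have the same table. Let $Y$ consist of the $n$ smallest of these. Every subset of $Y$ with at most $M$ elements is an initial segment of one of the $M$-element subsets. Hence, on graphs with at most $M$ vertices, all taken from $Y$, the decoder coincides with an order-invariant one.

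Remove such sets $Y$ from $[N]$ until fewer than $R$ identifiers remain. Place a copy of $G$ on each $Y$, preserving the order. Arrange these copies and the remaining single vertices in a row, and join consecutive members by one edge, using each vertex of a copy at most once. The resulting graph is connected and has maximum degree at most $d+1\le2k\log k$. It is $k$-colourable, because the new edges are bridges.

Suppose that $a$ leads to a proper colouring. In each copy, all but at most $2M\le n/(1000k)$ vertices have the same $T$-ball as they would without the bridges. By the choice of $G$, the restriction of $a$ to each copy has entropy greater than $10^{-4}\log k$. For $N\ge2R$ the copies cover at least half of the vertices, and the proposition follows from the concavity of entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
An alphabet with more than $k$ symbols already satisfies the bound. For the finitely many smaller sizes, apply Proposition~\ref{prp:ids} and note that $\log|A|\ge H(a)$.
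\end{proof}

For Theorem~\ref{thm:sparse} we need the fact that the classical reductions to $3$-colouring (see \cite{gjs}) are local and increase the order only by a constant factor.

\begin{lem}
\label{lem:reduction}
For all $k\ge3$ and $\Delta$ there is an integer $r$ with the following property. To every connected graph $G$ on $[N]$ of maximum degree at most $\Delta$ one can assign a connected graph $G'$ on $[rN]$ of maximum degree at most $4$, with blocks $X_v=\{r(v-1)+1,\dots,rv\}$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every edge of $G'$ lies within a block or joins the blocks of adjacent vertices. The edges meeting $X_v$ are determined by the $2$-ball of $v$.
\item If $G$ is $k$-colourable, then $G'$ is $3$-colourable.
\item Every proper $3$-colouring of $G'$ yields a proper $k$-colouring of $G$ in which the colour of $v$ is determined by the colours on $X_v$ and the $2$-ball of $v$.
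\end{enumerate}
\end{lem}

\begin{proof}
We first ignore the bound on the degree. For each vertex $v$ take a triangle $\mathsf t_v\mathsf f_v\mathsf n_v$. For each edge $uv$, join every vertex in the triangle of $u$ to the two differently named vertices in the triangle of $v$. In a proper $3$-colouring, all vertices with the same name then have the same colour, which we call true, false or neutral respectively. For each $c\in[k]$ add a triangle $\mathsf n_vx_{v,c}\bar x_{v,c}$, so that one of $x_{v,c}$ and $\bar x_{v,c}$ is true and the other is false.

A \emph{gate} at $v$ with non-neutral inputs $x,x'$ is a new triangle $gg'o$ together with the edges $xg$, $x'g'$ and $o\mathsf n_v$. Any colouring of the inputs extends to the gate. The output $o$ must be false if both inputs are false, and it can be made true otherwise. By composing gates and joining the last output to $\mathsf f_v$ we can thus enforce any disjunction. At $v$, enforce $x_{v,1}\vee\dots\vee x_{v,k}$, as well as $\bar x_{v,c}\vee\bar x_{u,c}$ for every neighbour $u$ and every $c$. The resulting graph is connected, and it is $3$-colourable if $G$ is $k$-colourable. Conversely, from any proper $3$-colouring we get a proper $k$-colouring of $G$ by giving $v$ the least $c$ for which $x_{v,c}$ is true.

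To reduce the degree, note that the three vertices of degree $2$ in $K_{1,1,3}$, which we call tips, have the same colour in every proper $3$-colouring. Form a chain of $j$ copies of $K_{1,1,3}$ by identifying the last tip of each copy with the first tip of the next. This chain is $3$-colourable, has maximum degree $4$, and has $j+2$ tips of degree $2$, all forced to have the same colour. Replace each vertex of degree $j$ by such a chain, and attach its edges to distinct tips of degree $2$.

The number of vertices created for $v$ is bounded by some $r$ depending only on $k$ and $\Delta$. Make it exactly $r$ by attaching a path to an unused tip. Finally, number these vertices by $X_v$. All choices can be made by a fixed rule which treats the neighbours of each vertex in increasing order, and this gives the locality statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
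Fix $k$ as in Proposition~\ref{prp:ids}, and let $r$ be given by Lemma~\ref{lem:reduction} for $\Delta=\lfloor2k\log k\rfloor$. Choose $0<\varepsilon<1/2$ such that
\[
r\,h(\varepsilon)<10^{-5}\log k .
\]
None of these choices depends on $T$.

Now let $T$ be arbitrary, let $N$ be sufficiently large, and consider a decoder of radius $T$ for $3$-colouring graphs on $[rN]$ with one-bit advice. We define a decoder of radius $T+2$ for graphs $G$ on $[N]$, with alphabet $A=\{0,1\}^r$. It interprets the advice of each vertex $u$ as one-bit advice on the block $X_u$ of $G'$. At $v$, it constructs the $T$-balls in $G'$ of the vertices in $X_v$ and applies the given decoder to them. It then reads off a colour for $v$ as in Lemma~\ref{lem:reduction}, using colour $1$ if the rule does not apply.

Let $G$ be the graph which Proposition~\ref{prp:ids} provides for this new decoder. Then $G'$ is connected and $3$-colourable, and has maximum degree at most $4$. Suppose that some advice with at most $\varepsilon rN$ ones leads to a proper $3$-colouring of $G'$. The corresponding advice $a\colon[N]\to A$ then leads to a proper $k$-colouring of $G$. If $\varepsilon_j$ denotes the proportion of ones in the $j$-th coordinate of $a$, then
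\[
H(a)\le\sum_{j=1}^rh(\varepsilon_j)\le r\,h(\varepsilon)<10^{-5}\log k ,
\]
contrary to the choice of $G$. So the theorem holds for all sufficiently large orders divisible by $r$.
\end{proof}

\end{document}
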